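\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}

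\title[Solutions of the loop equations]
{The number of solutions of the loop equations of a multi-matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eynard determined the number of linearly independent solutions of the loop
equations for the one-matrix model and for chains of matrices. We consider an
arbitrary polynomial potential in any number of $N\times N$ matrices. If the
potential is tame, so that the equations form a recursion with finitely many
initial values, we prove that the number of solutions is the coefficient of
$q^N$ in an Euler product whose exponents are the BPS invariants of the
potential. For all potentials we obtain upper and lower bounds of the same form.
In particular, for the quartic two-matrix model with a squared commutator and a
generic coupling, the answer is the number of $9$-coloured partitions of $N$.
\end{abstract}
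\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integration by parts gives linear relations between the moments of a matrix
integral. They are called loop equations or Schwinger--Dyson equations, and for
one matrix they are the Virasoro constraints. Usually they do not determine the
moments, and a basic question is how many moments remain free. For example, the
free moments are the unknowns in the bootstrap approach to matrix models (see
\cite{KZ,Lin} for the planar case).

For one $N\times N$ matrix and a potential of degree $d+1$, Eynard \cite{Ey}
proved that the solutions are contour integrals and form a space of dimension
$\binom{N+d-1}{N}$. He obtained the same formula for chains of matrices, with
$d$ replaced by the product of the degrees of the derivatives of the potentials.
These models reduce to integrals over eigenvalues. To our knowledge, no formula
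was known for general multi-matrix models, which admit no such reduction.

The saddle points of a multi-matrix model are the representations of its Jacobi
algebra, and it is well known in physics that irreducible representations of
dimension greater than one give additional vacua (see \cite{Fe}). The same
representations are counted by the cohomological Donaldson--Thomas theory of
Kontsevich and Soibelman \cite{KS}, whose structure was determined by Davison
and Meinhardt \cite{DM}. That theory describes the equivariant cohomology of the
space of matrices. The loop equations see a different object, the top degree of
the non-equivariant cohomology. In this paper we express the latter in terms of
BPS invariants, and so extend Eynard's count to general potentials.

\subsection{Preliminary notation}
Put $F=\C\langle x_1,\dots,x_m\rangle$, $V_N=\Mat_N(\C)^m$, and $G=GL_N$. We
view points of $V_N$ as $F$-modules. Let $R_N=\C[V_N]^G$ and let
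$\pi\colon V_N\to M_N=\operatorname{Spec}R_N$ be the quotient map. The points of
$M_N$ are the closed orbits, i.e., the classes of semi-simple modules.

A {\em potential} $W\in F$ defines a function $f=\tr W$ on each $V_N$ and each
$M_N$. Its critical points on $V_N$ are the modules over the {\em Jacobi
algebra} $J=F/(\partial_1W,\dots,\partial_mW)$, where $\partial_i$ are the
cyclic derivatives. Let $\Theta_N$ be the space of $G$-invariant polynomial
vector fields on $V_N$, and put
\[
D_\hbar\xi=\xi(f)-\hbar\dv\xi,\qquad \xi\in\Theta_N .
\]
A {\em solution of the loop equations} is a linear functional on $R_N$ that
vanishes on $D_1\Theta_N$. By \cite{Pr}, $\Theta_N$ is spanned by the variations
of one matrix by a word times a product of traces, so these are the usual
equations. We denote the space of solutions by $\cL_N(W)$ and put $\cL_0(W)=\C$.

Let $\IC_k$ be the perverse intersection complex of $M_k$ if $F$ has simple
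modules of dimension $k$, and let $\IC_k=0$ otherwise (i.e., if $m=1$ and
$k>1$). For a general $t\in\C$ put
\[
b_k=\dim H^0(M_k,f^{-1}(t);\IC_k),\qquad
c_k=\dim H^{-1}(M_k,f^{-1}(t);\IC_k).
\]
If $J$ has only finitely many semi-simple modules of dimension $k$ up to
isomorphism, put
\[
\Omega_k=\sum_{y\in M_k}\dim\,(\phi_{f-f(y)}\IC_k)_y,
\]
where $\phi$ is the vanishing cycle functor. This is the dimension of the BPS
cohomology of \cite{DM}, summed over all critical values.

\subsection{Statement of the results}
Our first result requires no assumption on the potential.

\begin{theorem}\label{t1}
For every $W\in F$ the following inequalities hold coefficientwise:
\[
\Big(1-\sum_{k\ge1}c_kq^k\Big)\prod_{k\ge1}(1-q^k)^{-b_k}\ \le\
\sum_{N\ge0}\dim\cL_N(W)\,q^N\ \le\ \prod_{k\ge1}(1-q^k)^{-b_k}.
\]
\end{theorem}

The two bounds agree in size $N$ if $c_1=\dots=c_N=0$. For $m=1$ we get
$(1-q)^{-d}$, which is Eynard's formula. In general the theorem gives only
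bounds, and the upper one can be strict (Section \ref{sec:t1}). We obtain an
exact formula when the loop equations are a recursion in the following sense.

\begin{definition}
The potential $W$ is {\em tame in size $N$} if
$\cB_N=R_N[\hbar]/D_\hbar\Theta_N[\hbar]$ is a finitely generated
$\C[\hbar]$-module.
\end{definition}

For example, a general potential of degree $d$ is tame in all sizes up to $N$
if $d$ is sufficiently divisible (Corollary \ref{c:generic}). We call a closed
critical orbit {\em non-degenerate} if the kernel of the Hessian of $f$ is the
tangent space to the orbit. For the corresponding module $X$ this means that
$\Ext^1_J(X,X)=0$.

\begin{theorem}\label{t2}
If $W$ is tame in sizes $1,\dots,N$, then $\Omega_1,\dots,\Omega_N$ are defined
and $\dim\cL_N(W)$ is the coefficient of $q^N$ in
\[
\prod_{k=1}^N(1-q^k)^{-\Omega_k}.
\]
If all closed critical orbits in $V_k$ are non-degenerate, then $\Omega_k$ is
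the number of simple $J$-modules of dimension $k$.
\end{theorem}

We evaluate the product for the commutator models. Give $x,y,z$ positive integer
weights $w_1,w_2,w_3$, with sum $|w|$. Let $U\in\C\langle x,y,z\rangle$ have
weighted degree $d$ and top component $U_d$. We write $u$ and $u_d$ for the
corresponding commutative polynomials.

\begin{theorem}\label{t3}
Suppose that $d\le|w|$ and that $u_d$ has an isolated critical point at $0$,
with Milnor number $\mu$. Fix $N$ and put $W_\ep=x[y,z]+\ep U$. Then
$\dim\cL_N(W_\ep)$ is the coefficient of $q^N$ in
\begin{equation}\label{coloured}
\prod_{k\ge1}(1-q^k)^{-\mu}
\end{equation}
for every $\ep\ne0$ if $d<|w|$, and for all but finitely many $\ep$ if $d=|w|$.
\end{theorem}

The two cases are the simple and the simple elliptic singularities \cite{Sa}.
Potentials of the second kind were studied in \cite{EG}. That the exponents do
not depend on $k$ is in line with a conjecture of \cite{CMPS} on Sklyanin
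algebras. Integrating out $z$ gives the following.

\begin{corollary}\label{c1}
Let $U\in\C\langle x,y\rangle$ have weighted degree $d\le 2(w_1+w_2)$, and
suppose that $u_d$ has an isolated critical point at $0$, with Milnor number
$\mu$. Then $\dim\cL_N(\kappa[x,y]^2+U)$ is the coefficient of $q^N$ in
\eqref{coloured}. This holds for every $\kappa\neq0$ if $d<2(w_1+w_2)$, and
otherwise for all $\kappa$ outside a finite set depending on $N$.
\end{corollary}

For $U=x^2+y^2$, which is Hoppe's model, we get the number of partitions of $N$.
For $U=x^2+y^2+g(x^4+y^4)$ with $g\ne0$, which is the model of Kazakov and Zheng
\cite{KZ}, we have $\mu=9$, and the numbers are $9,54,255,1035,\dots$

All three theorems rest on Proposition \ref{p:factors}. It lists the composition
factors of a perverse sheaf on $M_N$ that governs the loop equations of all
potentials at once.

\section{Vanishing cycles on the variety of matrix invariants}

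All sheaf functors are derived. We put $n=\dim V_N=mN^2$.

\subsection{The Thom--Sebastiani isomorphism}
Let $f$ be a regular function on a variety $Y$ and let $K$ be a constructible
complex. Put
\begin{gather*}
\phi_fK=(R\Gamma_{\{\re f\le0\}}K)|_{f^{-1}(0)},\qquad
\Phi_y(K)=(\phi_{f-f(y)}K)_y,\\
\HH(K)=R\Gamma_{\{\re f\le r\}}(Y,K),\qquad r\gg0 .
\end{gather*}
The functor $\phi_f$ is exact for the perverse $t$-structure and commutes with
proper direct images \cite{KSch}. We have $\HH^j(K)=H^j(Y,f^{-1}(t);K)$ for a
general $t$, and these spaces are finite-dimensional. Artin's vanishing theorem,
applied to $Y$ and to the general fibre, gives
\begin{equation}\label{artin}
\HH^j(K)=0\quad\text{for } j>0,\quad\text{if $Y$ is affine and $K$ is perverse.}
\end{equation}

For the function $f_1+f_2$ on $Y_1\times Y_2$, the cross product induces
isomorphisms
\begin{equation}\label{TS}
\begin{aligned}
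\Phi_{y_1}(K_1)\otimes\Phi_{y_2}(K_2)&\cong\Phi_{(y_1,y_2)}(K_1\boxtimes K_2),\\
\HH(K_1)\otimes\HH(K_2)&\cong\HH(K_1\boxtimes K_2).
\end{aligned}
\end{equation}
The first is Massey's theorem \cite{Ma}. For the second (cf. \cite{KS}), push
forward to $\mathbb R^2$ by $t_i=\re f_i$. By the K\"unneth formula, the left
side is the cohomology with supports in $\{t_1,t_2\le r\}$. The complement of
this set in $\{t_1+t_2\le2r\}$ is the disjoint union of $\{r<t_1\le 2r-t_2\}$
and its mirror image. On $\{t_1>r\}$ the complex is pulled back from the
$t_2$-line, so its cohomology with supports in the first region vanishes. The
second region is symmetric.

Being cross products, the isomorphisms \eqref{TS} respect permutations of the
factors, with the Koszul sign rule.

\subsection{The quotient map}
Put $h(X)=\|\sum_i[X_i,X_i^*]\|^2$. By the Kempf--Ness theorem \cite{KN}, an
orbit is closed if and only if it meets $h^{-1}(0)$. The second part of the next
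lemma is a non-equivariant version of a result in \cite{DM}.

\begin{lemma}\label{l:proper}
The map $(\pi,h)\colon V_N\to M_N\times\mathbb R$ is proper. For every
$f\in R_N$ we have $\phi_f\,\pi_*\C\cong\pi_*\,\phi_{f\circ\pi}\C$.
\end{lemma}
\begin{proof}
The components of $(\pi,h)$ are homogeneous. They vanish simultaneously only at
$0$, because $\{0\}$ is the only closed orbit in $\pi^{-1}(\pi(0))$. This gives
properness.

The gradient of $h$ is tangent to the orbits, and by Euler's identity it does
not vanish where $h>0$. So the flow of $\nabla h/\|\nabla h\|^2$ identifies
$\{h>0\}$ with $\{h=1\}\times(0,\infty)$ over $M_N$. On this set the complex
$K=R\Gamma_{\{\re f\le0\}}\C$ is pulled back from $\{h=1\}$. Therefore the
direct images under $\pi$ of $K$ and of $K|_{\{f=0\}}$ do not change if we
restrict to $\{h\le1\}$. There $\pi$ is proper. Since
$\pi_*K=R\Gamma_{\{\re f\le0\}}\pi_*\C$, the claim follows by proper base
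change.
\end{proof}

The map $\pi$ is affine, so $\pi_*\C[n]$ lies in perverse degrees $\le0$. We
define
\[
\cP_N={}^pH^0(\pi_*\C[n]).
\]
Over the locus of simple modules $\pi$ is a principal $PGL_N$-bundle. Hence
\begin{equation}\label{bottom}
\IC_N\ \text{is a subquotient of}\ {}^pH^{1-N^2}(\pi_*\C[n]).
\end{equation}

Suppose that a neighbourhood of $y\in M_N$ contains no point of $\pi(\Crit f)$
other than $y$. By Lemma \ref{l:proper}, $\phi_{f-f(y)}\pi_*\C$ vanishes on a
punctured neighbourhood of $y$. Since $\phi$ is exact, we get
\begin{equation}\label{exact}
\Phi_y\big({}^pH^j(\pi_*\C[n])\big)=H^j\Phi_y(\pi_*\C[n]).
\end{equation}
For the same reason, on subquotients of these perverse sheaves $\Phi_y$ is an
exact functor with values in degree $0$.

\subsection{Non-degenerate critical orbits}

\begin{lemma}\label{l:morse}
Let $y\in M_N$ be a non-degenerate critical orbit. Then $\Phi_y(\cP_N)=\C$.
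Moreover, $\Phi_y(\IC_N)=\C$ if $y$ is simple, and $\Phi_y(\IC_N)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $O\subset V_N$ be the orbit and $e=\dim O$. By the Morse--Bott lemma, $O$ is
a connected component of $\Crit f$. Since $\pi$ separates disjoint closed
invariant sets, $y$ is isolated in $\pi(\Crit f)$ and $O$ is the whole critical
locus over $y$. Along $O$, the complex $\phi_{f-f(y)}\C[n]$ is a $G$-equivariant
local system of rank one, placed in degree $-e$. It is trivial, because the
stabilizer is a product of groups $GL_{n_i}$ and hence connected. Lemma
\ref{l:proper} and \eqref{exact} give
\[
\Phi_y\big({}^pH^j(\pi_*\C[n])\big)=H^{j+e}(O,\C).
\]
The orbit $O$ retracts onto $U(N)/\prod U(n_i)$, a compact connected orientable
manifold of real dimension $e$. Taking $j=0$ proves the first claim.

If $y$ is not simple, then $e<N^2-1$, so the right side vanishes for $j=1-N^2$
and we apply \eqref{bottom}. If $y$ is simple, then $M_N$ is smooth at $y$ and
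$f$ has a Morse critical point there.
\end{proof}

\begin{lemma}\label{l:test}
Let $S_1,\dots,S_r$ be pairwise non-isomorphic finite-dimensional simple
$F$-modules. There is a potential for which every direct sum of copies of the
$S_i$ is a non-degenerate critical orbit.
\end{lemma}
\begin{proof}
Let $I$ be the annihilator of $\bigoplus S_i$, so that
$F/I=\prod\operatorname{End}S_i$. Let $E_{ij}$ be the space of derivations
$F\to\Hom(S_j,S_i)$ modulo inner ones. Its dimension
$(m-1)\dim S_i\dim S_j+\delta_{ij}$ is symmetric in $i$ and $j$. Evaluation of
derivations defines a map of $F$-bimodules
\[
I\longrightarrow\bigoplus_{i,j}E_{ij}^*\otimes\Hom(S_j,S_i).
\]
We claim that it is onto. The bimodules $\Hom(S_j,S_i)$ are simple and pairwise
non-isomorphic, so otherwise some non-inner derivation would vanish on $I$. This
is impossible, because $F/I$ is semi-simple.

Choose bases $\{\alpha_{ijs}\}_s$ of $E_{ij}^*$ and maps
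$A_{ij}\in\Hom(S_j,S_i)$ with $\tr A_{ij}A_{ji}=1$. Let $a_{ijs}\in I$ be a
preimage of $\alpha_{ijs}\otimes A_{ij}$, and put $W=\sum a_{ijs}a_{jis}$. The
tangent space to $V_N$ at $X=\bigoplus S_i^{\oplus n_i}$ consists of the
derivations $\delta\colon F\to\operatorname{End}X$, and the normal space to the
orbit is $\bigoplus E_{ij}\otimes\Mat_{n_i\times n_j}$. The $\alpha_{ijs}$ give
matrix coordinates $Z_{ijs}\in\Mat_{n_i\times n_j}$ on it. For $a,b\in I$, the
Taylor series of $\tr ab$ at $X$ starts with $\tr\delta(a)\delta(b)$. So the
series of $\tr W$ starts with $\sum\tr Z_{ijs}Z_{jis}$, which is a
non-degenerate form on the normal space.
\end{proof}

\section{The sheaf of loop equations}

In this section we find the composition factors of $\cP_N$ and relate $\cP_N$ to
the loop equations.

\subsection{Composition factors}
Let $\la=(\la_1,\dots,\la_l)$ be a partition of $N$ with $n_k$ parts equal to
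$k$. For $m=1$ we consider only $\la=(1^N)$. The direct sum map
$\oplus\colon\prod M_{\la_i}\to M_N$ is finite \cite{MR}. The group
$\fS_\la=\prod_k\fS_{n_k}$ acts by permuting the factors on the perverse sheaf
\[
\cT_\la=\oplus_*(\IC_{\la_1}\boxtimes\dots\boxtimes\IC_{\la_l}).
\]
Generically, $\oplus$ is a connected Galois covering of its image with group
$\fS_\la$. Therefore $\cT_\la=\bigoplus_\rho\rho\otimes\cS_{\la,\rho}$, where
$\rho$ runs over the irreducible representations of $\fS_\la$, and the
$\cS_{\la,\rho}$ are simple and pairwise non-isomorphic. We write $\cS_\la$ for
the summand with $\rho$ trivial.

We use the integrality theorem \cite[Theorem A]{DM} for the quiver with $m$
loops and zero potential. It identifies the total perverse cohomology of
$p_*\C$, where $p\colon[V_N/G]\to M_N$ is the map from the quotient stack, with
a graded piece of the symmetric algebra on shifted copies of the $\IC_k$. We
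need only the following consequence: {\em every composition factor of every
${}^pH^j(p_*\C)$ is one of the $\cS_{\la,\rho}$.}

\begin{proposition}\label{p:factors}
The composition factors of $\cP_N$ are the sheaves $\cS_\la$, each with
multiplicity one.
\end{proposition}
\begin{proof}
Since $G$ is connected, the direct image of $\C$ under the principal bundle
$V_N\to[V_N/G]$ has constant cohomology sheaves. So $\pi_*\C$ is a finite
iterated extension of shifts of $p_*\C$, and every composition factor of $\cP_N$
is one of the $\cS_{\la,\rho}$. Let $a_{\la,\rho}$ be its multiplicity.

Let $y$ be any semi-simple module whose simple summands have dimensions
$\la_1,\dots,\la_l$. Let $\fS_y\subset\fS_\la$ be the subgroup that permutes
isomorphic summands. Take the potential given by Lemma \ref{l:test} for these
summands. The trace is additive under direct sums, so for every partition $\nu$
of $N$ formula \eqref{TS} gives
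\[
\Phi_y(\cT_\nu)=\bigoplus_{y_1\oplus y_2\oplus\dots=y}\ \bigotimes_i
\Phi_{y_i}(\IC_{\nu_i}).
\]
All the $y_i$ are non-degenerate critical orbits. By Lemma \ref{l:morse}, a term
vanishes unless all the $y_i$ are simple, and then each factor is a line in
degree $0$. Hence $\Phi_y(\cT_\nu)=0$ for $\nu\ne\la$, while $\Phi_y(\cT_\la)$
is the permutation representation $\C[\fS_\la/\fS_y]$. Using exactness of
$\Phi_y$ and Frobenius reciprocity, we get
\[
\sum_\rho a_{\la,\rho}\dim\rho^{\fS_y}=\dim\Phi_y(\cP_N)=1 .
\]
Choose first $y$ with pairwise non-isomorphic summands. Then $\fS_y$ is trivial,
so exactly one $a_{\la,\rho}$ is non-zero, it equals $1$, and $\dim\rho=1$. Now
choose $y$ so that summands of equal dimension are isomorphic. Then
$\fS_y=\fS_\la$, so this $\rho$ is trivial.
\end{proof}

\subsection{The twisted de Rham complex}\label{sec:dR}
Let $\mathcal A^\bullet$ be the polynomial differential forms on $V_N$, with the
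differential $\hbar d-df\wedge$. The volume form $dX$ is invariant, and
\[
(\hbar d-df\wedge)\,\iota_\xi dX=-(D_\hbar\xi)\,dX .
\]
So the cokernel of $D_\hbar$ is the top cohomology of the invariant subcomplex.

If $\hbar$ is invertible, then by Cartan's formula the elements of
$\mathfrak{sl}_N$ act by null-homotopic operators. The Casimir operator is
invertible on the sum of the non-trivial isotypic components, so this summand is
acyclic. Thus the invariant subcomplex computes the whole cohomology, both for
$\hbar=1$ and for $\mathcal A^\bullet(\!(\hbar)\!)$. In particular,
\begin{equation}\label{dR}
\cL_N(W)^*=H^n(\mathcal A^\bullet,d-df\wedge).
\end{equation}
By the duality between de Rham cohomology and rapid decay homology \cite{Hi},
every solution is therefore an integral of $e^{-f}dX$ over a cycle in $V_N$, as
in \cite{Ey}.

\subsection{Proof of Theorem \ref{t1}}\label{sec:t1}
According to Dimca and Saito \cite{DS}, the cohomology of
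$(\mathcal A^\bullet,d-df\wedge)$ is $H^\bullet(V_N,f^{-1}(t))$ for a general
$t$. Together with \eqref{dR} and \eqref{artin} this gives
\[
\cL_N(W)^*\cong\HH^0(\pi_*\C[n])\cong\HH^0(\cP_N).
\]
Each step $\cP'\subset\cP''$ of a composition series of $\cP_N$, with quotient
$\cS_\la$, gives an exact sequence
\[
\HH^{-1}(\cS_\la)\to\HH^0(\cP')\to\HH^0(\cP'')\to\HH^0(\cS_\la)\to0 .
\]
By Proposition \ref{p:factors},
\[
\sum_{\la}\big(\dim\HH^0(\cS_\la)-\dim\HH^{-1}(\cS_\la)\big)
\le\dim\cL_N(W)\le\sum_{\la}\dim\HH^0(\cS_\la).
\]
By \eqref{TS} we have $\HH(\cS_\la)=\bigotimes_k\Sym^{n_k}\HH(\IC_k)$, with
graded symmetric powers. The sum of these spaces over all partitions is the
symmetric algebra on $\bigoplus_k\HH(\IC_k)$, which lies in degrees $\le 0$. Its
part of degree $0$ has generating function $\prod(1-q^k)^{-b_k}$, and its part
of degree $-1$ has generating function $(\sum c_kq^k)\prod(1-q^k)^{-b_k}$.
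\qed

\medskip
The correction term cannot be omitted. Take $W=x^3+y^3$ and $N=2$, so that
$b_1=4$ and $c_1=0$. Write $X=s+X_0$ and $Y=t+Y_0$, with $X_0,Y_0$ traceless.
Then $M_2=\C^5$, with coordinates $s,t,\tr X_0^2,\tr Y_0^2,\tr X_0Y_0$, and
\[
f=s\,(2s^2+3\tr X_0^2)+t\,(2t^2+3\tr Y_0^2).
\]
The general fibre has the homotopy type of $S^3$, so $b_2=0$ and $c_2=1$. The
bounds are $9$ and $10$. By \eqref{dR} and the K\"unneth formula, the true value
is $3\cdot3=9$.

\section{Tame potentials}

\subsection{The recursion}
Let $T$ be a smooth connected affine variety with coordinate ring $\Lambda$, and
let $W\in F\otimes\Lambda$ be a family of potentials $W_t$. Positive weights of
the $x_i$ define gradings on $R_N$ and $\Theta_N$. The next lemma is the usual
device of solving each constraint for its leading term, as in \cite{Ey}.

\begin{lemma}\label{l:rec}
Let $\xi_a\in\Theta_N$ be homogeneous. Suppose that $\xi_a(f)=\sigma_a+(${\rm
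terms of lower degree}$)$, where $\sigma_a\in R_N\otimes\Lambda$ is homogeneous
of degree greater than $\deg\xi_a$. Suppose also that for each $t\in T$ the
$\sigma_a$ have no common zero on $M_N\setminus\{0\}$. Then the cokernel of
$D_\hbar$ is finitely generated over $\Lambda[\hbar]$.
\end{lemma}
\begin{proof}
By the Nullstellensatz, the ideal $(\sigma_a)$ contains all homogeneous elements
of degree greater than some $d_0$. For homogeneous $P$ we have
$D_\hbar(P\xi_a)=P\sigma_a+(\text{terms of lower degree})$. By induction on the
degree, the cokernel is generated in degrees $\le d_0$.
\end{proof}

Since $G$ is reductive, for $g\in R_N$ the functions $\xi(g)$, $\xi\in\Theta_N$,
form the invariant part of the Jacobian ideal of $g$. Their common zeros on
$M_N$ are therefore the closed critical orbits of $g$.

\begin{corollary}\label{c:generic}
If the top component of $W$ has no non-zero closed critical orbit in $V_N$, then
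$W$ is tame in size $N$. For each $N$ there is an integer $d_N$ such that, if
$d_N$ divides $d$, a general potential of degree $d$ is tame in all sizes up to
$N$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{l:rec}. For the second, give all
variables weight one. Let $X\ne0$ be simple of size $k\le N$. The words of
length less than $k^2$ in $X$ span $\Mat_k$. Substitute suitable words into a
multilinear central polynomial \cite{Ra}, or take a coordinate if $k=1$. We get
a homogeneous element of $F$ whose value at $X$ is a non-zero scalar, and whose
degree is positive and bounded in terms of $N$.

Let $d_N$ be a common multiple of all such degrees. Then the traces of the words
of length $d$ have no common zero on the set of non-zero simple points of $V_k$.
By Bertini's theorem, the trace of a general homogeneous potential of degree $d$
has no critical point with critical value $0$ on this set. By Euler's identity
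it has no other critical values. Finally, a non-zero closed critical orbit would
have a non-zero simple critical summand.
\end{proof}

\begin{lemma}\label{l:family}
If the cokernel of $D_1$ is finitely generated over $\Lambda$, then
$\dim\cL_N(W_t)$ equals its rank for every $t\in T$.
\end{lemma}
\begin{proof}
We have $e^{-f}D_1\xi=-\dv(e^{-f}\xi)$. Hence, for every vector field $\tau$ on
$T$, the operator $\tau-\tau(f)$ preserves the image of $D_1$. This defines a
connection on the cokernel. A coherent sheaf with a connection is locally free,
and the fibre of the cokernel at $t$ is $\cL_N(W_t)^*$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Applying Lemma \ref{l:family} to the family $W/\hbar$ over $\C^*$, we get
\begin{equation}\label{rank}
\dim\cL_N(W/\hbar)=\operatorname{rank}\cB_N\qquad\text{for all }\hbar\in\C^*.
\end{equation}
For $k\le N$ the space $\cB_k/\hbar\cB_k=R_k/D_0\Theta_k$ is finite-dimensional.
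So $\pi(\Crit f)\subset M_k$ is finite and $\Omega_k$ is defined.

Put $\cB'=R_N[[\hbar]]/D_\hbar\Theta_N[[\hbar]]$. By successive approximation,
lifts of a basis of $R_N/D_0\Theta_N$ generate $\cB'$ over $\C[[\hbar]]$.
Moreover, $\cB'/\hbar^j\cB'=\cB_N/\hbar^j\cB_N$ for all $j$. Since both modules
are finitely generated, they have the same rank. By Section \ref{sec:dR}, this
rank is the dimension over $\C(\!(\hbar)\!)$ of
$H^n(\mathcal A^\bullet(\!(\hbar)\!),\hbar d-df\wedge)$.

We now use the theorem of Sabbah and Saito \cite{SS}. For a regular function on
a smooth variety, it says that the $j$-th cohomology of the formal twisted de
Rham complex has dimension $\sum_c\dim H^j(f^{-1}(c),\phi_{f-c}\C)$, with our
normalization of $\phi$. Combining it with Lemma \ref{l:proper}, formula
\eqref{exact}, and Proposition \ref{p:factors}, we obtain
\[
\dim\cL_N(W)=\sum_{y\in M_N}\dim\Phi_y(\cP_N)
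=\sum_\la\sum_{y\in M_N}\dim\Phi_y(\cS_\la).
\]
By \eqref{bottom}, the space $B_k=\bigoplus_y\Phi_y(\IC_k)$ lies in degree $0$,
and its dimension is $\Omega_k$. Formula \eqref{TS} gives
$\bigoplus_y\Phi_y(\cS_\la)=\bigotimes_k\Sym^{n_k}B_k$. Summing over $\la$
yields the Euler product. The last claim of the theorem follows from Lemma
\ref{l:morse}.
\qed

\section{The commutator models}

We keep the assumptions of Theorem \ref{t3} and write $f_\ep=\tr W_\ep$. The
critical points of $f_0=\tr X_1[X_2,X_3]$ are the commuting triples. The
function $f_0$ is unchanged by adding scalar matrices to the $X_i$. A linear
change of the three variables multiplies it by the determinant.

\subsection{Tameness}
Each $\partial_iu_d$ is non-zero and vanishes at $0$, so $w_i<d$. Hence
$U_t=U+t_1x+t_2y+t_3z$ has the same top component as $U$.

\begin{lemma}\label{l:tame}
There is a finite set $\Sigma\ni0$, equal to $\{0\}$ if $d<|w|$, such that
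$x[y,z]+\ep U_t$ is tame in all sizes up to $N$ for $\ep\notin\Sigma$ and
$t\in\C^3$. On this set of parameters $\dim\cL_N$ is constant.
\end{lemma}
\begin{proof}
We apply Lemma \ref{l:rec} with two kinds of homogeneous vector fields. For an
arbitrary $\xi$, the leading term is $\xi(f_0)$ if $d<|w|$, and
$\xi(f_0+\ep\tr U_d)$ if $d=|w|$. For $\eta$ with $\eta(f_0)=0$, the leading
term is $\ep\,\eta(\tr U_d)$.

We claim that the functions $\xi(f_0)$ and $\eta(\tr U_d)$ have no common zero
on $M_N\setminus\{0\}$. A common zero is represented by a diagonal triple, with
joint eigenvalues $p_1,\dots,p_N\in\C^3$. Let $\ell$ be a linear form on $\C^3$,
let $v\in\ker\ell$, and let $P$ be a polynomial in one variable. The vector
field $\delta X_i=v_iP(\ell(X))$ annihilates $f_0$: after a linear change of
variables this is the identity $\tr P(X_2)[X_2,X_3]=0$. Its homogeneous
components annihilate $f_0$ as well. Therefore
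\[
\sum_aP(\ell(p_a))\,\partial_vu_d(p_a)=0 .
\]
A general $\ell$ separates the distinct points $p_a$. Interpolation then gives
$\partial_vu_d(p_a)=0$ for all $a$ and all $v\in\ker\ell$. Varying $\ell$, we
get $du_d(p_a)=0$, and so $p_a=0$. This proves the claim.

If $d<|w|$, the hypothesis of Lemma \ref{l:rec} now holds for all $\ep\ne0$. If
$d=|w|$, consider the set of $\ep$ for which the functions
$\xi(f_0+\ep\tr U_d)$ and $\eta(\tr U_d)$ have a common zero on
$\operatorname{Proj}R_N$. It is Zariski closed and does not contain $0$, so it
is finite. Let $\Sigma$ be the union of $\{0\}$ and these sets for all sizes up
to $N$. It remains to apply Lemmas \ref{l:rec} and \ref{l:family} with
$T=(\C\setminus\Sigma)\times\C^3$.
\end{proof}

\subsection{The critical points for small coupling}

\begin{lemma}\label{l:split}
Let $g_\nu\in R_k$ be polynomials of bounded degree that converge to $f_0$. Let
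$Y^{\nu}$ be a simple critical point of $g_\nu$. If $Y^\nu$ converges to a
semi-simple triple $Y$, then $Y$ consists of scalar matrices.
\end{lemma}
\begin{proof}
The triple $Y$ commutes, so it is diagonalizable. Suppose, say, that $Y_1$ is
not scalar. Decompose $\C^k$ into one eigenspace of $Y_1$ and the sum of the
others. After conjugating by matrices that tend to $1$, we may assume that
$Y_1^\nu$ is block diagonal. Let $A_\nu$ be the off-diagonal part of
$(Y_2^\nu,Y_3^\nu)$. By invariance, the gradient of $g_\nu-f_0$ is block
diagonal at block diagonal triples. So its off-diagonal part at $Y^\nu$ is
$o(\|A_\nu\|)$, and the critical point equations give
$[Y_1^\nu,A_\nu]=o(\|A_\nu\|)$. But $\operatorname{ad}Y_1$ is invertible on
off-diagonal matrices. Hence $A_\nu=0$ for large $\nu$, which contradicts
simplicity.
\end{proof}

For quadratic $U$ the next proposition is the familiar description of the vacua
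of the mass-deformed $\mathcal N=4$ theory by representations of
$\mathfrak{sl}_2$ (see \cite{VW}). We reduce the general case to this one.

\begin{proposition}\label{p:crit}
Suppose that $u$ has exactly $\mu$ critical points, all non-degenerate. For all
sufficiently small $\ep\ne0$ and all $k\le N$, the Jacobi algebra of $W_\ep$ has
exactly $\mu$ simple modules of dimension $k$, and all closed critical orbits in
$V_k$ are non-degenerate.
\end{proposition}
\begin{proof}
We identify points of $\C^3$ with scalar triples. For a critical point $p$ of
$u$ put $Q_p(Z)=\frac12\sum\partial_i\partial_ju(p)\tr Z_iZ_j$. Then
\begin{equation}\label{zoom}
r^{-3}\big(f_\ep(p+rZ)-f_\ep(p)\big)=f_0(Z)+\frac{\ep}{r}\big(Q_p(Z)+O(r)\big).
\end{equation}

{\em Construction.} A linear change of variables turns $f_0+Q_p$ into a multiple
of $f_0-\frac12\sum\tr Z_i^2$. The critical point equations become
$[Z_2,Z_3]=Z_1$ and its cyclic permutations. So the critical points of $f_0+Q_p$
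are the representations of $\mathfrak{sl}_2$. Their orbits are closed by
complete reducibility, and non-degenerate by Whitehead's lemma.

Let $Z$ be such a representation. Take $r=\ep$ in \eqref{zoom}, and apply the
implicit function theorem on an affine slice to the orbit of $Z$ that is
invariant under the stabilizer. For small $\ep$, the critical points near $Z$
lie in a single orbit, and the Hessian is non-degenerate in the normal
directions. By uniqueness, the critical point on the slice is fixed by the
stabilizer of $Z$. Thus it is simple if and only if $Z$ is simple. In this way
we get one simple module $S_{p,k}(\ep)$ for each $p$ and $k$. It tends to $p$ as
$\ep\to0$, so different points $p$ give different modules.

{\em Completeness.} Let $\ep_\nu\to0$, $\ep_\nu\neq0$, and let $X^\nu$ be a
simple critical point of $f_{\ep_\nu}$ in $V_k$. It suffices to show that
$X^\nu\cong S_{p,k}(\ep_\nu)$ for some $p$ along a subsequence. We pass to
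subsequences without mention. Taking traces in the critical point equations
gives
\begin{equation}\label{trace}
\tr\partial_iU(X^\nu)=0,\qquad i=1,2,3 .
\end{equation}

Suppose that $\pi(X^\nu)$ is unbounded. Choose $\rho_\nu\to\infty$ so that the
triples $Y^\nu=(\rho_\nu^{-w_i}X_i^\nu)_i$ have a non-zero limit in $M_k$.
Conjugate them into $h^{-1}(0)$. By Lemma \ref{l:proper}, they converge to a
semi-simple triple $Y\ne0$. Since $d\le|w|$, the correspondingly rescaled
functions $\rho_\nu^{-|w|}f_{\ep_\nu}$ tend to $f_0$. By Lemma \ref{l:split},
$Y$ is a point of $\C^3$, and \eqref{trace} gives $du_d(Y)=0$. This contradicts
$Y\ne0$.

Hence $\pi(X^\nu)$ is bounded, and we may assume that $h(X^\nu)=0$ and that
$X^\nu$ converges. By Lemma \ref{l:split} and \eqref{trace}, the limit is a
critical point $p$ of $u$. Write $X^\nu=p_\nu+X_0^\nu$, with $p_\nu$ scalar and
$X_0^\nu$ traceless, and put $r_\nu=\|X_0^\nu\|$. Then \eqref{trace} gives
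$du(p_\nu)=O(r_\nu^2)$, and so $p_\nu-p=O(r_\nu^2)$.

If $\ep_\nu/r_\nu\to0$, then $(X^\nu-p)/r_\nu$ converges to a traceless triple
of norm one in $h^{-1}(0)$. By \eqref{zoom} this contradicts Lemma
\ref{l:split}. Thus $r_\nu=O(|\ep_\nu|)$, and $(X^\nu-p)/\ep_\nu$ converges to a
critical point of $f_0+Q_p$. By the construction above,
$X^\nu\cong S_{p,k}(\ep_\nu)$ for large $\nu$.

{\em Non-degeneracy.} We must show that $\Ext^1_J(S_{p,k},S_{p',k'})=0$ for
$k,k'\le N$. For $p=p'$, apply the construction to the direct sum of the two
representations of $\mathfrak{sl}_2$. For $p\ne p'$, consider the linearized
critical point equations on $\Hom(S_{p,k},S_{p',k'})^3$. As $\ep\to0$ they tend
to the cross product with $\pm(p-p')$, whose kernel has dimension $kk'$. So for
small $\ep$ the kernel has dimension at most $kk'$. The inner derivations
already give a subspace of this dimension.
\end{proof}

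\subsection{Proof of Theorem \ref{t3}}
The top components of the $\partial_iu$ have only the trivial common zero, so
the map $du\colon\C^3\to\C^3$ is finite of degree $\mu$. Hence, for a general
$t$, the commutative polynomial of $U_t$ has exactly $\mu$ critical points, all
non-degenerate. By Lemma \ref{l:tame}, it is enough to compute $\dim\cL_N$ for
such a $t$ and one small $\ep\notin\Sigma$. For these parameters, Proposition
\ref{p:crit} and Theorem \ref{t2} give $\Omega_1=\dots=\Omega_N=\mu$ and formula
\eqref{coloured}.
\qed

\subsection{Proof of Corollary \ref{c1}}
Double the weights if necessary, and give $z$ the weight $d/2$. The inequality
$d\le2(w_1+w_2)$ becomes $d\le|w|$, so Theorem \ref{t3} applies to
$W_\ep=x[y,z]+\ep(z^2+U)$. For $\ep\notin\Sigma$ this potential is tame, and by
\eqref{rank} we may divide it by $\ep$. We have
\[
\tr W_\ep/\ep=\tr\Big(Z+\frac{[X,Y]}{2\ep}\Big)^2+\tr\big(\kappa[X,Y]^2+U\big),
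\qquad\kappa=-\frac1{4\ep^2}.
\]
The shift of $Z$ is a polynomial automorphism, and the top twisted de Rham
cohomology of a non-degenerate quadratic form is one-dimensional. The claim
follows from \eqref{dR} and the K\"unneth formula.
\qed

\end{document}
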